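# Uniqueness and resolution of the infrared QCD coupling extracted from the meson spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing extractions of $\alpha_s(Q^2)$ from meson masses rely on a reference curve or a parametrization. We prove that, for analytic couplings, neither is needed. In the spinless Salpeter equation with linear confinement and given quark masses, the leading Regge trajectory fixes the coupling at every $Q$. Suppose the masses with $N\le\ell\le2N$ are known within $e^{-L}/R$, where $R=\sqrt{2N/\sigma}$ and $L\le N$. Then the coupling is determined for $1/(LR)\ll Q\ll L/R$, and both ends of this window are optimal. For exact masses the error at fixed $Q$ is $O(Q^2/\sigma N)$. We also prove uniqueness for the Bethe–Salpeter mass formula of Baldicchi, Prosperi and Simolo. The results hold for large $N$, and no new fit is reported.

**Keywords:** running coupling, meson spectrum, Salpeter equation, inverse problem

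The momentum transfers inside a meson lie mostly below 1 GeV, where the perturbative QCD coupling is spoiled by its Landau singularities. A calculation of the spectrum therefore needs an infrared completion of $\alpha_s$, and one may hope to select the right one from the masses.

Shirkov and Solovtsov [1] obtain such a completion from a Källén–Lehmann representation. At one loop it is

$$\alpha_{\rm an}(Q^2)=\int_0^\infty\frac{\rho(s)\,ds}{s+Q^2},\qquad \rho(s)=\frac{1/\beta_0}{\ln^2(s/\Lambda^2)+\pi^2},\tag{1}$$

with $\alpha_{\rm an}(0)=1/\beta_0=4\pi/9$ for three flavours. We retain only the analyticity. Let $a(r)$ be holomorphic for ${\rm Re}\,r>0$, real for $r>0$, and bounded in modulus by $B$. We denote by $\mathcal A_B$ the class of couplings

$$\alpha(Q^2)={\rm Im}\;Q\int_0^{e^{i\pi/4}\infty}e^{iQr}a(r)\,dr .\tag{2}$$

This says that $4\pi\alpha/Q^2$ is the Fourier transform of $a(r)/r$. Every signed measure $\gamma$ on $[0,\infty)$ with total variation at most $B$ gives an example:

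$$\alpha(Q^2)=\int\frac{Q^2\,d\gamma(u)}{Q^2+u^2},\qquad a(r)=\int e^{-ur}d\gamma(u).\tag{3}$$

This includes every Källén–Lehmann coupling with $2\int|\rho|\,ds/s\le B$. It also includes the massive version [2] of (1), which vanishes at $Q=0$.

For the bound states we consider two models. The first is the Salpeter Hamiltonian

$$H=w_1+w_2+\sigma r-\frac43\frac{a(r)}r,\qquad w_j=\sqrt{m_j^2+{\bf k}^2},\tag{4}$$

which we treat without expanding in the coupling. Its lowest eigenvalues $M_\ell$ at orbital momentum $\ell$ form the leading trajectory.

The second is the mass formula derived from the Bethe–Salpeter formalism of [3] and used in [4]:

$$m^2=\langle\phi|(w_1+w_2)^2+U_{\rm CF}+U_{\rm OGE}|\phi\rangle .\tag{5}$$

Here $\phi$ is an eigenfunction of (4) with a fixed constant coupling. The confining term $U_{\rm CF}$ depends on neither $\alpha$ nor the spins. The gluon exchange kernel has the form $\alpha({\bf Q}^2)\,\mathcal O({\bf k},{\bf k}')$, with ${\bf Q}={\bf k}-{\bf k}'$. Its only spin-dependent part is

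$$\frac{2\,\alpha({\bf Q}^2)}{9\pi^2}\Big(\frac1{w_1}+\frac1{w_2}\Big)^{1/2}\Big(\frac1{w_1'}+\frac1{w_2'}\Big)^{1/2}\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2 .\tag{6}$$

Baldicchi, Prosperi and Simolo [4] fitted a constant coupling in (5) to each meson and assigned it a scale with the help of (1). They found agreement with the analytic coupling between 0.2 and 1.2 GeV, and a hint of vanishing at smaller $Q$. The analysis was completed in [5], and another bound-state extraction is given in [6]; see [7] for a review. A recent parametric fit [8] fixes the infrared value to no better than about 20%. These works do not decide whether different couplings can produce the same masses.

The rigorous inversion theorems known to us concern Schrödinger operators and use other data:

- S-wave levels together with wave functions at the origin [9];
- an energy as a function of the overall strength of the potential [10];
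- complete Dirichlet spectra for several $\ell$ [11].

Approximate reconstructions from the lowest level of each $\ell$ were developed in [12]. The closest theorem is that of Daudé and Nicoleau [13], who use Regge's complex angular momentum. They show that short-range potentials analytic in a half-plane coincide if their phase shifts are superexponentially close.

Here we solve the bound-state problem, with confinement and relativistic kinematics, and determine its resolution. Put $\nu=\ell+\frac12$ and $R_\nu=\sqrt{2\nu/\sigma}$, the classical orbit size for massless quarks. The positive constants $c,C,N_0$ depend only on $B$ and $m_j^2/\sigma$, and $c,C$ may change from line to line. For $N\ge N_0$ and $1\le L\le N$ set

$$R=R_N,\qquad Q_-=\frac1{LR},\qquad Q_+=\frac LR .$$

We call two couplings *indistinguishable* if their masses in (4) satisfy

$$|M_\ell-\tilde M_\ell|\le e^{-L}/R\qquad(N\le\ell\le2N).\tag{7}$$

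**Theorem 1.** *(a) If $\alpha,\tilde\alpha\in\mathcal A_B$ are indistinguishable, then for all $Q>0$*

$$|\alpha(Q^2)-\tilde\alpha(Q^2)|\le C\Big[\frac{Q^2}{Q_+^2}+e^{-c\sqrt{Q/Q_-}}\Big].\tag{8}$$

*(b) Every $\alpha\in\mathcal A_{B/2}$ is indistinguishable from a coupling $\tilde\alpha\in\mathcal A_B$ with*

$$\tilde\alpha-\alpha=\frac B2\,\frac{Q^2}{Q^2+CQ_+^2},$$

*and from another with $\tilde\alpha-\alpha\ge B/4$ for all $Q\le cQ_-$.*

For $L=N$ one has $Q_+^2=\sigma N/2$ and $Q_-=\sqrt{\sigma/2}\,N^{-3/2}$. Any fits in $\mathcal A_B$ with this precision therefore converge to the true coupling, with error $O(Q^2/\sigma N)$ at fixed $Q$. By (b), this rate cannot be improved at that precision.

Appendix B also proves, uniformly on $\mathcal A_B$,

$$M_\ell^2=8\sigma\nu+4\sqrt2\,\sigma+4(m_1^2+m_2^2)-\tfrac{16}3\sigma\,a(R_\nu)+o(1).\tag{9}$$

For constant coupling, expansions of this type are known from semiclassical work [14]. The slope in (9) gives $\sigma$, so letting $L=N\to\infty$ in (8) proves the following.

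**Corollary.** *For given quark masses, any tail $(M_\ell)_{\ell\ge\ell_0}$ determines $\sigma$ and the whole function $\alpha\in\bigcup_B\mathcal A_B$.*

**Theorem 2.** *In (5), fix $\sigma$, the masses $m_j>0$ and the constant coupling that defines $\phi$. The triplet–singlet splittings of $m^2$ along any tail of the leading trajectory determine $\alpha\in\bigcup_B\mathcal A_B$ up to an additive constant. The constant is fixed by the mass of any one state with $\langle\phi|\mathcal O|\phi\rangle$ finite and nonzero.*

The last condition is already required by the procedure of [4].

Both theorems follow from one proposition, proved in the Appendices. Let $f_\ell(x)$ and $\tilde f_\ell(x)$ be the real reduced radial ground states for two couplings in $\mathcal A_B$. They are written in the variable $x=r/R_\nu$ and normalized in $L^2(dx)$. Put also

$$g_\ell=x^{-1}(\nu/R_\nu)^{1/2}(1/w_1+1/w_2)^{1/2}f_\ell .$$

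**Proposition.** *Let $\Phi$ be holomorphic for ${\rm Re}\,r>0$, with $|\Phi|\le1$ for $|\arg r|\le1$. If*

$$\Big|\int_0^\infty\Phi(R_\nu x)f_\ell\tilde f_\ell\,\frac{dx}x\Big|\le e^{-L}\qquad(N\le\ell\le2N),\tag{10}$$

*then $|\Phi|\le Ce^{-cL}$ on $J_N=[R_{5N/4},R_{7N/4}]$. The same holds with $g_\ell^2$ in place of $f_\ell\tilde f_\ell$. Moreover, for integers $1\le p\le cN$,*

$$\int_0^\infty x^{\pm2p}f_\ell^2\,\frac{dx}x\le C^{2p}.\tag{11}$$

*Proof of Theorem 1(a).* Let $b=a-\tilde a$. The two eigenvalue equations give the exact relation

$$(M_\ell-\tilde M_\ell)\int f_\ell\tilde f_\ell\,dx=-\frac4{3R_\nu}\int b(R_\nu x)f_\ell\tilde f_\ell\,\frac{dx}x .$$

The Proposition applies to $b/C$, so $|b|\le Ce^{-cL}$ on $J_N$.

Consider the half-plane slit along $J_N$. By scaling, and Hopf's lemma at $0$ and $\infty$, the harmonic measure of $J_N$ is at least $c\min(|r|/R,R/|r|)$ for $|\arg r|\le\pi/4$. Since $\ln|b|$ is subharmonic and $|b|\le2B$, in this sector

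$$|b(r)|\le C\exp[-cL\min(|r|/R,R/|r|)] .$$

Deform the contour in (2) into $[0,R]$ followed by the ray $R+ye^{i\pi/4}$. On the segment use $|\sin Qr|\le Qr$. Then

$$|\alpha-\tilde\alpha|\le CQ^2\int_0^Rre^{-cLr/R}dr+CQ\int_0^\infty e^{-Qy/\sqrt2-cLR/(R+y)}dy .$$

The first term is at most $CQ^2/Q_+^2$. In the second, the range $y\le R$ contributes at most $Ce^{-cL}$. The range $y\ge R$ contributes at most $Ce^{-c\sqrt{QLR}}$, by the arithmetic–geometric mean inequality. For $Q\le Q_+$ we have $L\ge\sqrt{QLR}$, and (8) follows. For $Q>Q_+$ it follows from $|\alpha|,|\tilde\alpha|\le\sqrt2B$. ∎

*Proof of Theorem 1(b).* Take $\tilde a=a+\frac B2b$, with $b=e^{-Ar/R}$ or $b=e^{-AR/r}$. We have $R\le R_\nu\le2R$ and $e^{-u}\le(p/u)^{2p}$ for $u>0$. So in both cases

$$0\le b(R_\nu x)\le(2p/A)^{2p}(x^{2p}+x^{-2p}).$$

Use each ground state as a trial function for the other Hamiltonian. By (11),

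$$R\,|M_\ell-\tilde M_\ell|\le C(Cp/A)^{2p}.$$

For $p=\lceil cL\rceil$ and $A=C_1L$ with $C_1$ large, this implies (7).

For the first choice of $b$, Eq. (3) gives the stated difference. For the second, (2) gives

$$\tilde\alpha-\alpha=\frac B2\,{\rm Im}\int_0^{e^{i\pi/4}\infty}e^{iz-ARQ/z}dz ,$$

which tends to $B/2$ as $ARQ=C_1Q/Q_-\to0$. ∎

*Proof of Theorem 2.* Enlarge $B$ to cover the constant coupling. The function $4\pi\alpha$ is the Fourier transform of $-\Delta(a/r)$, which equals $-a''/r$ for $r>0$. Hence (6) gives

$${}^3m_\ell^2-{}^1m_\ell^2=-\frac{16}9\int_0^\infty a''(r)\,\chi_\ell(r)^2\,\frac{dr}r ,$$

where $\chi_\ell$ is the reduced radial part of $(1/w_1+1/w_2)^{1/2}\phi$. For large $\ell$ there is no contact term, because $\chi_\ell$ vanishes to high order at the origin (Appendix A).

Let two couplings have the same splittings, and put $b=a-\tilde a$. Cauchy's estimate bounds $r^2b''$ for $|\arg r|\le1$. Since $\chi_\ell\propto xg_\ell$, the Proposition with $L=N$ gives $|r^2b''|\le Ce^{-cN}$ on $J_N$ for all large $N$.

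Fix $r>r_0>0$. The function $b''$ is bounded to the right of the line with real part $r_0$. In that half-plane the harmonic measure of $J_N$ at $r$ is at least $c(r-r_0)/R_N$. Since $N/R_N\to\infty$, we get $b''(r)=0$.

Being bounded, $b$ is constant, and so is $\alpha-\tilde\alpha$. This constant changes $m^2$ by $b\,\langle\phi|\mathcal O|\phi\rangle$. ∎

We return to the behaviour at $Q\to0$. For couplings of the form (3), $\alpha(0)=a(\infty)$, so (9) expresses the infrared limit through the asymptotic intercept. For $\sigma=0.18\ {\rm GeV}^2$, the coupling (1) and a coupling with $\alpha(0)=0$ give values of $M_\ell^2$ that differ asymptotically by $1.34\ {\rm GeV}^2$.

By Theorem 1(b), however, the finite data (7) do not fix $\alpha(0)$. As an explicit illustration, multiply (1) by $Q^2/(Q^2+u^2)$. The new coupling vanishes at $Q=0$. The potential, and hence every level of (4), changes by at most

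$$\frac8{3\pi}\int_0^\infty\frac{\alpha_{\rm an}(0)\,u^2}{Q^2+u^2}\,dQ=\frac43\alpha_{\rm an}(0)\,u .$$

For $u=10$ MeV this is below 19 MeV, less than the overall error of 20 MeV adopted in [5].

These theorems concern the single-channel models (4) and (5) with known quark masses. We have not evaluated $N_0$, $c$ and $C$. Thus (8) gives the law of convergence, but not yet numerical error bars for the observed mesons.

## Appendix A. Complex angular momentum

Put $x=e^t$, $D=-i\,d/dt$ and $n=|\nu|$. We use two norms:

$$\|f\|^2=\int|f|^2dt,\qquad \|f\|_x^2=\int|f|^2dx=\|x^{1/2}f\|^2 .$$

The second is the norm of the Hilbert space. On reduced radial functions, $|{\bf k}|=r^{-1}h(D)$, where [15]

$$h(\tau)=2\prod_\pm\frac{\Gamma\big(\frac{\nu\pm i\tau}2+\frac34\big)}{\Gamma\big(\frac{\nu\pm i\tau}2+\frac14\big)} .$$

Apply the substitution $f(x)\mapsto x^sf(\zeta x)$ to $H/(\sigma R_\nu)$. The result is

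$$\mathcal H(\nu,\zeta,s)=\frac1{\zeta x}\Big[\frac{h(D+is)}\nu-\frac{2a(R_\nu\zeta x)}{3\nu}\Big]+\zeta x+\mathcal M,\qquad \mathcal M=\frac\zeta2\sum_j\mu_j^2F_j .\tag{A1}$$

Here $\mu_j^2=2m_j^2/(\sigma\nu)$, terms with $m_j=0$ are omitted, and

$$F_j=\frac2\pi\int_0^\infty q^2(T+q^2)^{-1}(T+\zeta^2\mu_j^2+q^2)^{-1}dq,$$

$$T=\nu^{-2}x^s\Big(-\frac{d^2}{dx^2}+\frac{\nu^2-\frac14}{x^2}\Big)x^{-s}.$$

For $\zeta=1$, $\mu_j^2F_j$ is the resolvent representation of $\sqrt{T+\mu_j^2}-\sqrt T$.

We use (A1) as a definition for complex parameters with $|\arg\nu|,\,|\zeta-1|,\,|s|/n\le\delta$, where $\delta$ is small and $n$ is large. We decrease $\delta$ finitely many times to leave room for shifts of $s$.

A *limit sequence* is a sequence of parameters, and of couplings in $\mathcal A_B$, with $n\to\infty$, $\arg\nu\to0$, $\zeta\to1$ and $s/n\to0$. For a function of $t$ put $\hat w(y)=n^{-1/4}w(y/\sqrt n)$. A sequence $w$ is *tight* if $\hat w$ converges in $L^2$ and $\|x^pw\|$ is eventually bounded for each fixed $p$.

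*The kinetic term.* Set

$$\xi=\frac Dn,\quad \lambda=\frac s\nu,\quad \eta=\frac n\nu\,\xi+i\lambda,\quad k(\eta)=\frac{\eta}{(1+\sqrt{1+\eta^2})^{1/2}},\quad K=k(\eta).$$

Stirling's formula gives $\Gamma(z+\frac34)/\Gamma(z+\frac14)=z^{1/2}(1+O(z^{-2}))$ for $|\arg z|\le3\pi/4$. Hence, uniformly for real $\xi$,

$$h(D+is)/\nu=\sqrt{1+\eta^2}+O(n^{-2})=1+K^2+O(n^{-2}).\tag{A2}$$

For $|n/\nu-1|,|\lambda|\le1/10$, the root $S=\sqrt{1+i\eta}\sqrt{1-i\eta}$ has modulus comparable to $1+|\xi|$, and $|\arg S|<\pi/3$. So $k'(\eta)=\sqrt{1+S}/(2S)$ has modulus comparable to $k'(\xi)$, which is positive and bounded. Cauchy's estimate in the parameters $n/\nu$ and $\lambda$, followed by integration in $\xi$, gives

$$k'(\eta)=k'(\xi)(1+O(\delta)),\qquad K-k(i\lambda)=k(\xi)(1+O(\delta)).\tag{A3}$$

On a limit sequence $O(\delta)$ becomes $o(1)$.

*The mass term.* The quadratic form of $T$ differs from $n^{-2}\|df/dx\|_x^2+\|f/x\|_x^2$ by a relative error $O(\delta+n^{-2})$. For ${\rm Re}\,\kappa\ge0$, $\kappa\neq0$, the Lax–Milgram lemma therefore gives

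$$\|(x^{-2}+|\kappa|)^{1/2}(T+\kappa)^{-1}(x^{-2}+|\kappa|)^{1/2}\|_x\le C.\tag{A4}$$

Thus the integrand of $F_j$ has norm at most $C/(q^2+|\mu_j|^2)$. Between two factors $(1+x)^{-1}$ its norm is at most $C\min(1,q^{-2})$. Consequently

$$\|\mathcal M\|_x\le Cn^{-1/2},\qquad\|(1+x)^{-1}F_j(1+x)^{-1}\|_x\le C.\tag{A5}$$

For tight $w$ on a limit sequence,

$$\|(1+x)^{-1}(F_j-\tfrac12)w\|_x\to0.\tag{A6}$$

To see this, first let $\hat w\in C_c^\infty$ be fixed. Then $\|(T-1)w\|_x\to0$. Dominated convergence and $\frac2\pi\int_0^\infty q^2(1+q^2)^{-2}dq=\frac12$ give (A6). The general case follows by approximation, using (A5) and $\|(1+x)u\|_x^2\le\|u\|\,\|(1+x)^3u\|$.

*Deformed eigenfunctions.* By (A2) and (A5), $\mathcal H$ is an analytic family of closed sectorial forms on the fixed domain $\{f\in H^{1/2}(dt):\|xf\|<\infty\}$. This domain is compactly embedded in $L^2(dx)$, so the resolvent is compact.

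We use the Aguilar–Combes and Combes–Thomas method with O'Connor's lemma [16], in the following form. Suppose that real shifts of the parameter of such a family act by conjugation with a unitary group. Then the eigenvalues are constant, and the orbit of each eigenvector continues analytically over the parameter domain as an eigenvector.

Apply this first to $\ln\zeta$ and then to $is$. An eigenfunction $f$ of $\mathcal H(\nu,1,0)$ with eigenvalue $E$ yields

$$v=x^sf(\zeta x),\qquad\mathcal H(\nu,\zeta,s)v=Ev .$$

Analyticity in $\zeta$ puts all $t$-derivatives of $f(\zeta x)$ in $L^2(dx)$. Interpolation with the weights then gives $x^pD^mv\in L^2(dt)$ for all $m$ and $|p|\le\delta n$. This justifies the commutators used below.

Let $|E|\le3$. The real part of the eigenvalue equation gives

$$\|(1+|\xi|)^{1/2}v\|^2+\|xv\|^2\le C\|v\|_x^2\le C\|v\|\,\|xv\| .$$

So $\|xv\|$ and $\|v\|$ are comparable. Repeating this with $s$ shifted by integers, we obtain

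$$\||D|^{1/2}v\|^2\le Cn\|v\|^2,\qquad\|x^{\pm p}v\|\le C^p\|v\|\quad(1\le p\le\delta n).\tag{A7}$$

The identity $x^pF_j(s)v=F_j(s+p)x^pv$ holds for imaginary $p$ and continues analytically. By (A5) and (A7), $\|x^pF_jv\|\le C_p\|v\|$ for each fixed $p$. Together with (A6) and Schwarz's inequality this gives

$$\|x\mathcal Mv\|\le\frac Cn\|v\|,\qquad \nu x\mathcal Mv=\frac{m_1^2+m_2^2}{2\sigma}\,v+o(1)\quad\text{for tight }v.\tag{A8}$$

*The hyperfine factor.* Define

$$Y(\tau)=\Big[\sum_j(\tau+\zeta^2\mu_j^2)^{-1/2}\Big]^{1/2},\qquad Y(T)=\frac1{2\pi}\int_{-\infty}^\infty Y(iq)(T-iq)^{-1}dq .$$

We have $|Y(iq)|\le C|q|^{-1/4}$. By (A4),

$$\|(T-iq)^{-1}(1+x)^{-1}\|_x\le C\min(|q|^{-1/2},|q|^{-1}).$$

Hence $Y(T)(1+x)^{-1}$ is uniformly bounded and analytic in the parameters.

The function $g=x^{-1}Y(T)f$, taken at $\zeta=1$ and $s=0$, extends $g_\ell$. Its deformation is

$$v^{\rm hf}=x^sg(\zeta x)=\zeta^{-1/2}x^{-1}Y(T)v .$$

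The arguments for (A6) and (A8) apply with this integrable majorant and with $Y(1)\to\sqrt2$. They give

$$\|x^pv^{\rm hf}\|\le C\|x^pv\|\quad(|p|\le\delta n),\qquad v^{\rm hf}=\sqrt2\,v+o(1)\quad\text{for tight }v.\tag{A9}$$

As for $v$, interpolation gives $x^pD^mg\in L^2(dt)$. In particular, $g$ vanishes to high order at $x=0$.

## Appendix B. Shape of the wave functions

Let $|E-2|\le C_0/n$ for a fixed $C_0$. Define

$$X=\zeta x-1,\qquad A_\pm=X\pm iK,\qquad d_\pm=\zeta-1\pm ik(i\lambda),$$

$$W(w)^2=\|(x-1)w\|^2+\|k(\xi)w\|^2,$$

$$\beta=\nu(E-2)+\frac23a(R_\nu)-\frac{m_1^2+m_2^2}{2\sigma}.$$

**Lemma 1.** *One has*

$$W(v)\le C(n^{-1/2}+|d_+|)\|v\| .\tag{B1}$$

*Every limit sequence with $d_+=0$ and $\|v\|=1$ has a tight subsequence, on which*

$$nA_-A_+v=(\beta-1/\sqrt2)\,v+o(1).\tag{B2}$$

*Proof.* Adjoints refer to $L^2(dt)$. Regarding $K$ as a function of $D$,

$$[x,K]=x^{1/2}\big(K(D+\tfrac i2)-K(D-\tfrac i2)\big)x^{1/2}=\big(K(D+i)-K(D)\big)x .\tag{B3}$$

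The differences are $O(1/n)$, and the same formula holds for $k(\xi)$. Therefore

$$\|(x-1\pm ik(\xi))w\|^2\ge W(w)^2-\frac Cn\|x^{1/2}w\|^2 .$$

Using $\|x^{1/2}w\|^2\le\|w\|^2+\|w\|W(w)$ and (A3), we find

$$W(w)\le C\|A_\pm w\|+C(n^{-1/2}+|d_\pm|)\|w\| .\tag{B4}$$

We now use a positive commutator, as in Hörmander's subelliptic estimates. The operators $X$ and $K$ are normal, so (B3) and (A3) give

$$\|A_-w\|^2\ge\langle w,[A_-^*,A_-]w\rangle=2\,{\rm Re}\,\langle w,-i\bar\zeta[x,K]w\rangle\ge\frac cn\|k'(\xi)^{1/2}x^{1/2}w\|^2 .$$

Since $k'(\xi)+k(\xi)^2\ge c$ and $|x^{1/2}-1|\le|x-1|$, we also have

$$\|w\|\le C\|k'(\xi)^{1/2}x^{1/2}w\|+CW(w).$$

Insert (B4) for $A_-$, and absorb the term containing $n^{-1/2}+|d_-|$, which is small. This yields

$$\|w\|\le C\sqrt n\,\|A_-w\| .\tag{B5}$$

Multiply the eigenvalue equation by $\zeta x$. By (A2) and $A_-A_+=X^2+K^2+i\zeta[x,K]$,

$$A_-A_+v=\Big[(E-2)\zeta x+\frac{2a(R_\nu\zeta x)}{3\nu}-\zeta x\mathcal M+i\zeta[x,K]+O(n^{-2})\Big]v.\tag{B6}$$

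By (A7), (A8) and (B3), the right side has norm at most $C\|v\|/n$. Then (B5) gives $\|A_+v\|\le Cn^{-1/2}\|v\|$, and (B4) gives (B1).

If $d_+=0$, (B1) bounds the $L^2$ norm of $\min(|y|,\sqrt n)\,\hat v$. It gives the same bound for the Fourier transform of $\hat v$. The Riesz compactness criterion and (A7) give a tight subsequence.

On this subsequence $(x-1)v\to0$. Cauchy's estimate gives $[a(R_\nu\zeta x)-a(R_\nu)]v\to0$. Since $k'(0)=1/\sqrt2$, (B3) gives $in[x,K]v=-v/\sqrt2+o(1)$. Inserting these limits and (A8) in (B6) proves (B2). ∎

**Lemma 2.** *(i) For the ground state at real $\nu\to\infty$, $\beta\to1/\sqrt2$ uniformly on $\mathcal A_B$.*

*(ii) There is $\delta_1\in(0,1/10)$ such that, for large real $\nu_0$, the ground state $f_\nu$ and its eigenvalue continue analytically to $|\nu-\nu_0|\le\delta_1\nu_0$. In this disc $c\le\|f_\nu\|\le C$ and $|E-2|\le C/n$.*

*(iii) For this state, if $d_+=0$, then*

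$$\|v\|\ge ce^{-C|s|},\qquad\int e^{cn\min(t^2,|t|)}|v|^2dt\le C\|v\|^2 .\tag{B7}$$

*On a limit sequence with $d_+=0$ and $\nu/\nu_0\to1$, a subsequence of $\hat v/\|v\|$ converges in $L^2$ to a multiple of $e^{-y^2/\sqrt2}$.*

Since $M_\ell=\sigma R_\nu E$, part (i) is (9). Together with (A7) it also gives (11).

*Proof.* (i) Take $\zeta=1$, $s=0$ and $\nu$ real. Then $\mathcal M\ge0$, and the form of $\mathcal H-2$ is

$$W(f)^2+\langle f,\mathcal Mf\rangle_x+O(1/\nu)\|f\|^2 .$$

Since $\|f\|^2\le2\|f\|_x^2+W(f)^2$, the form $q$ of $\mathcal H-2+C/\nu$ satisfies

$$q[f]\ge c\big(W(f)^2+\nu^{-1}\|f\|_x^2\big).\tag{B8}$$

Thus $\beta$ is bounded below. Take trial functions with fixed $\hat w\in C_c^\infty$ close to the Gaussian. With (A2) and (A6) they give $\limsup\beta\le1/\sqrt2$ for the ground state.

For any sequence of eigenvalues with bounded $\beta$, testing (B2) shows that subsequential limits solve

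$$-\tfrac12\varphi''+y^2\varphi=\beta\varphi,\qquad\|\varphi\|=1 .$$

So the limiting values of $\beta$ lie in $\{1/\sqrt2,3/\sqrt2,\dots\}$. This proves (i).

Two orthogonal eigenfunctions cannot both converge to the Gaussian. Hence, for large $\nu$, the lowest eigenvalue is simple and is followed by a gap of at least $1/\nu$.

(ii) Let $q$ be the form (B8) at $\nu_0$. On a disc of radius $c\nu_0$, the sesquilinear form of $\mathcal H(\nu,1,0)-2$ is bounded by $Cq[f]^{1/2}q[u]^{1/2}$. For the terms other than $\mathcal M$ this follows from (A2) and (A3). For $\mathcal M$, split $f$ and $u$ at $x=2$, and use (A5) with $\|1_{x>2}f\|_x\le\sqrt2\,W(f)$.

By Cauchy's estimate, $\mathcal H(\nu,1,0)-\mathcal H(\nu_0,1,0)$ has bound $C|\nu-\nu_0|/\nu_0$ relative to $q$. For small $\delta_1$ the resolvent series therefore converges on the circle of radius $1/(2\nu_0)$ about the lowest eigenvalue. The enclosed projection $P(\nu)$ is analytic, has rank one, and satisfies $\|P(\nu)-P(\nu_0)\|_x\le\frac12$.

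Put $f_\nu=P(\nu)f_{\nu_0}$. The norm bounds follow from (A7). For real $\nu$ this function is real. It is still the ground state, because no eigenvalue crosses the circle.

(iii) The derivative of $\ln\|f(\zeta x)\|^2$ with respect to $\arg\zeta$ is $-2$ times the mean value of $D$. By (A7) it is $O(n)$. If $d_+=0$, then $|\arg\zeta|\le C|s|/n$, so $\|f(\zeta x)\|\ge ce^{-C|s|}$. Now use $\|w\|^2\le\|x^sw\|\,\|x^{-s}w\|$ and (A7) to obtain the first bound in (B7).

Next apply (B1) with $s+p$ in place of $s$, for which $|d_+|\le C|p|/n$. This gives

$$\Big|\frac{\|x^{p+1}v\|}{\|x^pv\|}-1\Big|\le C\Big(\frac1{\sqrt n}+\frac{|p|}n\Big).$$

Multiplying these ratios, $\|x^{\pm p}v\|\le Ce^{Cp^2/n}\|v\|$ for integers $0\le p\le cn$. Chebyshev's inequality, with $p=\lfloor c'n\min(\tau,1)\rfloor$ and $c'$ small, gives

$$\int_{|t|>\tau}|v|^2dt\le Ce^{-cn\min(\tau^2,\tau)}\|v\|^2 .$$

Integration in $\tau$ gives the second bound in (B7), with a smaller $c$.

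Finally, $\beta(\nu)$ is analytic and bounded on the disc of (ii). So (i) and $\nu/\nu_0\to1$ imply $\beta\to1/\sqrt2$. By (B2) and (B5), $\sqrt n\,\|A_+v\|=o(\|v\|)$ on a subsequence. By (A3), the limit of $\hat v/\|v\|$ solves $y\varphi+\varphi'/\sqrt2=0$. ∎

## Appendix C. Proof of the Proposition

Fix $\nu_0\in[5N/4,7N/4]$. We must show that $|\Phi(R_{\nu_0})|\le Ce^{-cL}$. By Lemma 2,

$$I(\nu)=\int\Phi(R_\nu e^t)f_\nu\tilde f_\nu\,dt$$

is analytic and bounded by $C$ for $|\nu-\nu_0|\le8\varrho$, where $\varrho=\delta_1\nu_0/8$. By (10), $|I|\le Ce^{-L}$ at the half-integers in this disc.

*Interpolation in $\nu$.* Choose $p=\lceil cL\rceil$ half-integers in $[\nu_0-\varrho,\nu_0+\varrho]$, with equal spacing $\lfloor\varrho/p\rfloor\ge\varrho/(2p)$. For $|\nu-\nu_0|\le\varrho$, the Lagrange polynomial of $I$ at these nodes is bounded by

$$Ce^{-L}\frac{(8p)^{p-1}}{(p-1)!}\le Ce^{8p-L}.$$

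Hermite's remainder formula bounds the interpolation error by $C(2/7)^p$. For small $c$ we obtain, with some $c_1>0$,

$$|I(\nu)|\le Ce^{-c_1L}\qquad(|\nu-\nu_0|\le\varrho).\tag{C1}$$

*A point where $\Phi$ is nearly a power.* We rescale at a weighted maximum, in the spirit of the Wiman–Valiron and Zalcman arguments of function theory. Put

$$G(z)=\Phi(R_{\nu_0}e^z)\quad(|{\rm Im}\,z|\le1),\qquad \kappa=\theta L,$$

where $\theta\le1/3$ is a small constant to be fixed.

If $|G(0)|<e^{-\theta^3L}$, there is nothing to prove. Otherwise $|G(z)|e^{-\kappa|z|^2}$ attains its maximum at a point $z_*$ with $|z_*|\le\theta$ and $|G(z_*)|\ge|G(0)|$. Set

$$s=\kappa\bar z_*,\qquad\Psi(z)=e^{-2sz}\,G(z_*+z)/G(z_*).$$

Then $\Psi(0)=1$, and maximality gives $|\Psi(z)|\le e^{\kappa|z|^2}$. For real $t$, the bound $|G|\le1$ also gives $|\Psi(t)|\le e^{\kappa(\theta^2+2\theta|t|)}$. Hence

$$|\Psi(t)|\le e^{\kappa\min(t^2,|t|)} .\tag{C2}$$

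*Moving the wave functions to that point.* Choose $\zeta$ and $\nu$ so that

$$\zeta=1-ik(is/\nu),\qquad R_\nu\zeta=R_{\nu_0}e^{z_*}.$$

The first condition is $d_+=0$. With $\nu=\nu_0e^{2w}$, the second reads $w+\ln\zeta=z_*$. Since $|s|\le\theta^2\nu_0$, we have $|\ln\zeta|\le C\theta^2$ for $|w|\le2\theta$. For small $\theta$, Rouché's theorem gives a solution in this disc, and it satisfies $|\nu-\nu_0|\le\varrho$.

Replacing $x$ by $\zeta x$ leaves $I$ unchanged for real $\zeta$. By analyticity the same holds for complex $\zeta$. Therefore

$$I(\nu)=G(z_*)\int\Psi(t)\,v\,\tilde v\,dt ,\tag{C3}$$

where $v=x^sf_\nu(\zeta x)$ and $\tilde v=x^s\tilde f_\nu(\zeta x)$.

*Absence of cancellation.* For all sufficiently small $\theta$ and large $\nu_0$,

$$\Big|\int\Psi\,v\,\tilde v\,dt\Big|\ge\tfrac12\|v\|\,\|\tilde v\| .\tag{C4}$$

Suppose not. Then there are counterexamples with $\theta\to0$ and $\nu_0\to\infty$. They form a limit sequence with $\nu/\nu_0\to1$ and $\kappa/n\to0$.

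The functions $\Psi(y/\sqrt n)$ are locally bounded in the complex variable $y$. Each of their limits is entire, bounded by 1, and equal to 1 at the origin. By the theorems of Montel and Liouville, they tend to 1 locally uniformly.

By (B7) and (C2), large $|y|$ contributes a uniformly small amount to the normalized integral. By Lemma 2(iii), along a subsequence $\hat v/\|v\|$ and $\hat{\tilde v}/\|\tilde v\|$ tend to the same real Gaussian, up to constant phases. The modulus of the normalized integral thus tends to 1, a contradiction.

Combining (C1), (C3), (C4) and (B7), with $|s|\le\theta^2L$, we find

$$|G(0)|\le|G(z_*)|\le Ce^{-c_1L+C\theta^2L}.$$

The constants here do not depend on $\theta$. Fixing $\theta$ with $C\theta^2\le c_1/2$ proves the assertion for $f_\ell\tilde f_\ell$.

For $g_\ell^2$, replace $v\tilde v$ by $(v^{\rm hf})^2$. By (A9), $I$ is again analytic and bounded, and $v^{\rm hf}$ obeys the tail bound in (B7). The integral in (C4), divided by $\|v\|^2$, now tends to 2 in modulus. The other steps are unchanged. ∎
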